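# Dynamic Dominating Sets and Connected Dominating Sets by Greedy on a Fixed Schedule

Claude

*Autonomous unpublished manuscript*

## Abstract

Hjuler, Italiano, Parotsidis and Saulpic showed that an $O(\log n)$-approximate minimum dominating set can be maintained under edge insertions and deletions in $O(\Delta\log n)$ amortized time, and a connected one in $\widetilde O(\Delta)$ amortized time. We give short proofs of both results. For dominating sets, level $i$ reruns the static greedy algorithm every $2^i$ updates and stops when at most $4\cdot2^i$ vertices are left. The analysis is one application of the pigeonhole principle. For connected dominating sets, we add the non-leaves of a minimum spanning forest with weights $0$ and $1$.

## 1. Introduction

Let $G_0,G_1,\dots,G_T$ be graphs on a fixed set $V$ of $n\ge2$ vertices. The graph $G_0$ is arbitrary, and $G_t$ arises from $G_{t-1}$ by inserting or deleting one edge. The updates arrive online. Let $\Delta\ge1$ bound all degrees in all these graphs. We write $N[v]$ for the closed neighborhood of $v$ and $\log$ for $\log_2$.

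A set is *dominating* if it meets every $N[v]$. The minimum size of such a set is $\gamma(G)$. A *connected dominating set* must also induce a connected subgraph. If $G$ is disconnected we require this within each component, as in [1]. The minimum total size of such a set is $\gamma_c(G)\ge\gamma(G)$.

We prove the following two theorems. Both algorithms are deterministic, and neither needs to know $\Delta$ or $T$.

**Theorem 1.** One can maintain a dominating set $D$ of $G_t$ with
$$|D|\le(5\log n+9)\,\gamma(G_t)$$
at every time $t$, in total time $O((n+T)\,\Delta\log n)$.

**Theorem 2.** One can maintain a connected dominating set $C$ of $G_t$ with
$$|C|\le(15\log n+27)\,\gamma_c(G_t)$$
at every time $t$, in total time $O\big(n\Delta\log^4n+T(\Delta\log n+\log^5n)\big)$.

The total times include preprocessing. For $T=\Omega(n)$ they give $O(\Delta\log n)$ and $\widetilde O(\Delta)$ amortized time per update. These are the two main results of Hjuler, Italiano, Parotsidis and Saulpic [1, Theorems 1 and 3].

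### Previous results and proofs

**Dominating sets.** The proof in [1] adapts the dynamic set cover algorithm of Gupta, Krishnaswamy, Kumar and Panigrahi [2]. Copies of dominators are placed on overlapping levels according to how many vertices they serve. A cascade of promotions and demotions restores a stability condition after each update. A token scheme, in which promoted vertices fund later demotions, bounds the total work. The resulting ratio is about $2^{10}\log n$. To our knowledge this is the simplest previous proof.

Later work obtains stronger guarantees with more machinery.

- Solomon and Uzrad [3] achieve ratio $(1+\varepsilon)\ln(\Delta+1)$, with vertex weights, in $O(\varepsilon^{-5}\Delta\log n)$ amortized time.
- Solomon, Uzrad and Zhang [4] improve the time to $O(\varepsilon^{-2}\Delta\log n)$ in the worst case.
- Worst-case recourse for set cover is obtained in [5, 6], and for arbitrary weights in [7, 8]. In particular, Paul and Solomon [8] achieve ratio $O(\log n)$ with $O(1)$ recourse and $O(f\log n)$ time, both in the worst case, where $f$ is the maximum frequency of an element.
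- In graphs of arboricity $\alpha$, Bukov and Solomon [9] achieve ratio $O(\alpha)$ in $O(\alpha\log n)$ amortized time for unit weights, by a primal-dual method.

The logarithmic approximations in [3–8] also organize the solution by coverage per unit cost and control invariants of that hierarchy.

**Connected dominating sets.** The only previous proof we know is in [1]. It maintains an inclusion-minimal set of connecting vertices. A dynamic minimum spanning forest restores connectivity. To restore minimality, the proof opens up a dynamic biconnectivity structure and adds component counters to its top trees.

### What is new

Our contribution is the two algorithms and their proofs.

1. The proof of Theorem 1 is self-contained. A level is defined by *how many vertices remain*, rather than by how many a dominator serves. The rebuilding schedule can therefore be fixed in advance. There is no stability condition to monitor, no cascade of repairs, and no token or potential argument.
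2. The proof of Theorem 2 needs no minimality, articulation points or biconnectivity. Its only external ingredient is the standard dynamic minimum spanning forest algorithm [10], used unmodified. The proof in [1] also uses this algorithm. We make $O(\log n)$ amortized forest updates per edge update, where the analysis in [1] gives $O(\Delta\log n)$.

As in the statements in [1], graphs are unweighted, time is amortized, and the ratio refers to the whole solution rather than to each component separately. We do not treat the independent result of [1] on inclusion-minimal dominating sets.

### Ideas we borrow

The averaging step is that of the classical greedy analysis [11]. The schedule is the binary counter of Bentley and Saxe [12]. Rerunning greedy on part of the instance appears in [3, 4], and [4] treats an edge update as a deletion and reinsertion of elements. The robustness of greedy under deletions is studied in [6]. Nested, geometrically shrinking, lazily rebuilt layers are used for dynamic clustering in [13]. The count in Lemma 6 is the one behind the inequality $\gamma_c\le3\gamma-2$ of Duchet and Meyniel [14].

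## 2. Dominating sets

### The algorithm

Every vertex $u$ has a pointer $p(u)\in N[u]$, and the output is
$$D=\{p(u):u\in V\}.$$
Let $L=\lfloor\log n\rfloor$. We keep vertex sets $U_0,\dots,U_L$ and fix $U_{L+1}=V$. Level $i$ receives $U_{i+1}$, dominates part of it, and leaves the rest, $U_i$, to the levels below.

```
Rebuild(i):
    U_i := a copy of U_{i+1}
    while |U_i| > 4·2^i:
        pick v in V maximizing |N[v] ∩ U_i|
        for each u in N[v] ∩ U_i:  p(u) := v;  remove u from U_i

Step 0:
    p(u) := u for every u
    for i = L, ..., 0:  Rebuild(i)

Step t ≥ 1, after the edge xy is inserted or deleted:
    p(x) := x;  p(y) := y;  add x and y to every U_i
    for i = L, ..., 0:  if 2^i divides t, Rebuild(i)
```

An update of $xy$ changes only $N[x]$ and $N[y]$, and it resets $p(x)$ and $p(y)$. So $p(u)\in N[u]$ holds for all $u$ after every step, and $D$ is dominating.

### Approximation

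The first two lemmas are bookkeeping. The third is the whole approximation argument.

**Lemma 3.** Whenever Rebuild$(i)$ is called, $|U_{i+1}|\le10\cdot2^i$.

*Proof.* For $i=L$, we have $n<2^{L+1}$. For $i<L$, Rebuild$(i+1)$ was last called either $0$ or $2^i$ updates ago. It left at most $8\cdot2^i$ vertices in $U_{i+1}$, and each update since has added at most two. ∎

**Lemma 4.** After every step, $U_0\subseteq U_1\subseteq\dots\subseteq U_{L+1}$. Moreover, every vertex of $U_{i+1}\setminus U_i$ points to a vertex picked by the latest call of Rebuild$(i)$.

*Proof.* We use induction on the steps. Resetting $p(x),p(y)$ and adding $x,y$ to all the sets preserves the statement, since $x$ and $y$ then lie in no difference $U_{i+1}\setminus U_i$.

The step then rebuilds levels $j,j-1,\dots,0$ for some $j$, with $j=L$ at step $0$. These calls change no set $U_i$ with $i>j$ and no pointer of a vertex outside $U_{j+1}$. So the statement persists for $i>j$.

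For $i\le j$, Rebuild$(i)$ makes $U_i$ a subset of $U_{i+1}$ and points every vertex of $U_{i+1}\setminus U_i$ to one of its picks. The remaining calls change only pointers of vertices in $U_i$. ∎

**Lemma 5.** Fix a time $t$ and let $\gamma=\gamma(G_t)$. For every $i$, the latest call of Rebuild$(i)$ up to time $t$ made fewer than $5\gamma$ picks.

*Proof.* Say the call took place at time $s$, so $t-s<2^i$. Call a vertex *touched* if it is an endpoint of one of the updates $s+1,\dots,t$. Fewer than $2\cdot2^i$ vertices are touched.

Let $D^*$ be a minimum dominating set of $G_t$. An untouched vertex has the same neighborhood in $G_s$ as in $G_t$. Hence $D^*$ already dominated every untouched vertex in $G_s$.

Before each pick of the call, $|U_i|>4\cdot2^i$, so $U_i$ contained more than $2\cdot2^i$ untouched vertices. By the pigeonhole principle, some vertex of $D^*$ dominated more than $2\cdot2^i/\gamma$ of them in $G_s$. The greedy pick therefore removed more than $2\cdot2^i/\gamma$ vertices from $U_i$. By Lemma 3 the call began with at most $10\cdot2^i$ vertices, so it made fewer than $5\gamma$ picks. ∎

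Every step ends with Rebuild$(0)$, so $|U_0|\le4$. By Lemmas 4 and 5,
$$|D|\le4+5(L+1)\gamma\le(5\log n+9)\,\gamma .$$

### Running time

Store the graph as adjacency lists, and store each $U_i$ as a doubly linked list with an array of positions. For each vertex, count the pointers to it. This maintains $D$ explicitly in $O(1)$ time per pointer assignment. Setting up takes $O(n\Delta+n\log n)$ time. Outside the rebuilds, each update takes $O(\Delta+\log n)$ time.

Rebuild$(i)$ takes $O(\Delta2^i)$ time with the usual linear-time implementation of greedy, which we recall.

- Clear the old $U_i$, which is contained in $U_{i+1}$, and copy $U_{i+1}$.
- Starting from an all-zero array, compute $c(v)=|N[v]\cap U_i|$ by scanning $N[u]$ for each $u\in U_i$. Keep the vertices with $c(v)>0$ in doubly linked buckets indexed by $c(v)\le10\cdot2^i$.
- To make a pick, take $v$ from the highest nonempty bucket and scan $N[v]$. When $u$ leaves $U_i$, decrement $c(w)$ for each $w\in N[u]$ and update its bucket.
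- At the end, zero the counters by scanning the neighborhoods of the vertices left in $U_i$.

Counters only decrease, so one downward sweep over the buckets finds all the maxima. Each pick removes at least one vertex. Apart from the sweep, the work is thus $O(\Delta)$ per vertex of $U_{i+1}$, and Lemma 3 gives the bound.

Level $i$ is rebuilt $1+\lfloor T/2^i\rfloor$ times, so all rebuilds together take time
$$\sum_{i=0}^{L}\Big(1+\frac{T}{2^i}\Big)\,O(\Delta2^i)=O(n\Delta+T\Delta\log n).$$
This proves Theorem 1. ∎

Each call of Rebuild$(i)$ assigns at most $10\cdot2^i$ pointers. Hence the number of pointer assignments in steps $1,\dots,T$ is at most
$$2T+10(L+1)T=O(T\log n).\tag{1}$$

## 3. Connected dominating sets

Give the edge $uv$ weight $0$ if $p(u)=v$ or $p(v)=u$, and weight $1$ otherwise. Let $F$ be any minimum spanning forest for these weights, and output
$$C=D\cup\{v:\deg_F(v)\ge2\}.$$

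**Lemma 6.** The set $C$ is a connected dominating set, and $|C|\le3|D|-2$.

*Proof.* Pointers stay within components, so we may treat each component separately and assume that the graph is connected.

The set $C$ dominates because it contains $D$. It is connected because, on the path in $F$ between two vertices of $C$, every interior vertex has degree at least $2$ in $F$ and so lies in $C$.

Consider the spanning subgraph formed by the weight-$0$ edges. Each of its components contains a vertex of $D$, so there are at most $|D|$ components. By Kruskal's algorithm, a minimum spanning tree has weight at most $|D|-1$. Thus $F$ has at most $|D|-1$ edges of weight $1$.

No vertex points to a vertex $v\notin D$, so the only weight-$0$ edge at $v$ is $\{v,p(v)\}$. Hence every vertex of $C\setminus D$ is an endpoint of a weight-$1$ edge of $F$, and $|C\setminus D|\le2(|D|-1)$. ∎

To maintain $F$ we use the following result.

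**Fact** (Holm, de Lichtenberg and Thorup [10]). Starting from $n$ isolated vertices, a minimum spanning forest can be maintained explicitly and deterministically under $k$ insertions and deletions of weighted edges in total time $O((n+k)\log^4n)$.

*Proof of Theorem 2.* Run the algorithm of Section 2. After step $0$, insert the at most $n\Delta/2$ weighted edges of $G_0$ into the forest structure. After each later step, pass it the edge update and all weight changes. A weight change is a deletion followed by an insertion.

Changing $p(u)$ affects the weights of at most two edges, namely those from $u$ to its old and new targets. They can be found in $O(\Delta)$ time. By (1), the forest structure therefore receives $O(n\Delta+T\log n)$ operations, which take $O(n\Delta\log^4n+T\log^5n)$ time. Keeping the degrees in $F$ maintains $C$ in $O(1)$ time per change of $F$ or $D$. Adding the time from Theorem 1 gives the stated bound.

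Finally, Lemma 6 and Theorem 1 give
$$|C|\le3(5\log n+9)\,\gamma(G_t)\le(15\log n+27)\,\gamma_c(G_t).\qquad∎$$

## 4. A sharper ratio by changing the base

This section is not needed for Theorems 1 and 2. It shows that the same algorithm attains the leading constant $1+\varepsilon$ of [3, 4] in unweighted graphs. Our running time depends exponentially on $1/\varepsilon$, whereas theirs depends polynomially on it.

**Proposition 7.** For every fixed $\varepsilon\in(0,1]$, Theorem 1 holds with approximation ratio $(1+\varepsilon)\ln(\Delta+1)+O(1/\varepsilon)$.

*Proof.* Let $b=\lceil e^{3/\varepsilon}\rceil$ and $L=\lfloor\log_bn\rfloor$, and replace $2^i$ by $b^i$ in the algorithm. Between its rebuilds, $U_i$ has at most $4b^i+2b^i=6b^i$ vertices. Also $n<b^{L+1}$. So Rebuild$(i)$ starts with at most $6b^{i+1}$ vertices, and the time bound grows by a factor $O(b)$. Lemma 4 is unchanged.

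Follow the proof of Lemma 5 and put $r=|U_i|-2b^i$. Before each pick, $r>2b^i$ and at least $r$ vertices of $U_i$ are untouched. The pick removes at least $r/\gamma$ vertices, so it lowers $r$ to at most $re^{-1/\gamma}$. If there are $k\ge1$ picks, then just before the last one,
$$2b^i<r\le6b^{i+1}e^{-(k-1)/\gamma}.$$
Hence $k<1+\gamma\ln(3b)\le(3+\ln b)\gamma$.

Let $\ell=\lfloor\log_b\gamma\rfloor$. The vertices of $U_\ell$ contribute at most $6b^\ell\le6\gamma$ pointers. All other vertices point to picks of the levels $\ell,\dots,L$, and there are at most $\log_b(n/\gamma)+2$ such levels. Therefore
$$\frac{|D|}{\gamma}\le6+(3+\ln b)\Big(\log_b\frac n\gamma+2\Big)\le(1+\varepsilon)\ln\frac n\gamma+2\ln b+12 .$$
Each vertex dominates at most $\Delta+1$ vertices, so $n/\gamma\le\Delta+1$. ∎

## References

1. N. Hjuler, G. F. Italiano, N. Parotsidis, D. Saulpic. Dominating sets and connected dominating sets in dynamic graphs. STACS 2019. arXiv:1901.09877.
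2. A. Gupta, R. Krishnaswamy, A. Kumar, D. Panigrahi. Online and dynamic algorithms for set cover. STOC 2017. arXiv:1611.05646.
3. S. Solomon, A. Uzrad. Dynamic $((1+\epsilon)\ln n)$-approximation algorithms for minimum set cover and dominating set. STOC 2023. arXiv:2312.17625.
4. S. Solomon, A. Uzrad, T. Zhang. A lossless deamortization for dynamic greedy set cover. FOCS 2024. arXiv:2407.06431.
5. S. Bhattacharya, R. Cen, D. Panigrahi. Fully dynamic set cover: worst-case recourse and update time. STOC 2026. arXiv:2511.08485.
6. S. Solomon, A. Uzrad. Dynamic set cover with worst-case recourse. ICALP 2026. arXiv:2511.07354.
7. S. Bhattacharya, R. Cen, E. Farokhnejad, D. Panigrahi. Fully dynamic weighted set cover: worst-case recourse and update time. arXiv:2612.12993, 2026.
8. K. Paul, S. Solomon. Weighted set cover with constant worst-case recourse: from exponential to best-known update time. arXiv:2612.12840, 2026.
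9. A. Bukov, S. Solomon. Dynamic dominating set in uniformly sparse graphs. arXiv:2607.24514, 2026.
10. J. Holm, K. de Lichtenberg, M. Thorup. Poly-logarithmic deterministic fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and biconnectivity. J. ACM 48(4):723–760, 2001.
11. D. S. Johnson. Approximation algorithms for combinatorial problems. J. Comput. Syst. Sci. 9(3):256–278, 1974.
12. J. L. Bentley, J. B. Saxe. Decomposable searching problems I: static-to-dynamic transformation. J. Algorithms 1(4):301–358, 1980.
13. S. Bhattacharya, M. Costa, S. Lattanzi, N. Parotsidis. Fully dynamic $k$-clustering in $\tilde O(k)$ update time. NeurIPS 2023. arXiv:2310.17420.
14. P. Duchet, H. Meyniel. On Hadwiger's number and the stability number. Ann. Discrete Math. 13:71–73, 1982.
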